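\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsfonts,amsmath}

\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\P{\mathbb{P}}
\def\I{\mathcal{I}}
\def\E{\mathcal{E}}
\def\dist{\operatorname{dist}}
\def\Res{\operatorname{Res}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\newtheorem{defi}[lem]{Definition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{rqe}[lem]{Remark}
\newtheorem{ques}[lem]{Question}

\begin{document}

\title{Continuity of dynamical Green functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Green function of a rational map has poles along the backward orbit of the
indeterminacy locus. We consider 1-stable maps of $\P^k$, or of a projective
surface, whose first dynamical degree exceeds the second. Under an energy
condition we show that the Green function is continuous off the closure of
these poles, and is bounded below everywhere by an explicit logarithmic
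potential carried by them. On $\P^k$ the condition holds for every map defined
over a number field. For polynomial and separating maps we obtain a modulus of
continuity with a sharp exponent. Examples show that neither the inequality
between the degrees nor the energy condition can be dropped.
\end{abstract}

\maketitle

\section*{Introduction}

A 1-stable rational map $f:X\to X$ with first dynamical degree $\lambda>1$
typically has an invariant positive closed $(1,1)$-current $T=\theta+dd^cg$.
Much of what is known about the ergodic theory of $f$ comes from intersecting
$T$ with other currents, and how far one can go depends on the regularity of the
Green function $g$. When $f$ is holomorphic, $g$ is H\"older continuous. In
general it has poles at the points whose orbit meets the indeterminacy locus
$I_f$. Let $\I_f$ be the closure of the set of these points. A central question
of Diller and Guedj [DG] is how regular $g$ remains outside $\I_f$.

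The difficulty is that an orbit starting outside $\I_f$ might still approach
$I_f$ extremely fast. This has been ruled out in particular situations: at normal
points [S], for separating birational maps of the plane [Di], for weakly regular
polynomial maps [GS], for polynomial maps of $\C^2$ of small topological degree
[FJ], and for certain toric surface maps [DR]. The moduli of continuity in [DG]
are derived from an \emph{assumed} bound on the speed of approach.

The purpose of this paper is to prove such a bound for arbitrary 1-stable maps
of $\P^k$ and of projective surfaces. It has two terms. One is the second degree
$\delta_n$ of $f^n$, whose exponential growth rate is the second dynamical degree
$\lambda_2$. The other is Diophantine. To a cycle $W$ of codimension two we
attach a number $\E(W)\in[0,+\infty]$, which measures how nearly $W$ contains the
image of a hypersurface contracted by $f$. We say that $f$ has \emph{finite
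energy} if
$$
\sum_{n\geq0}\lambda^{-n}\,\E(f^{n*}Z)<+\infty
$$
for the codimension two components $Z$ of the indeterminacy loci of its iterates
(Definitions \ref{defsurf} and \ref{defproj}). For birational surface maps this is
the condition of Bedford and Diller [BD]. Conditions of the same kind appear in
[DDG] for noninvertible surface maps and in [DV] for birational maps of $\P^k$.

\vskip.3cm
\noindent{\bf Theorem A.}
{\it Let $X$ be $\P^k$, $k\geq2$, or a smooth projective surface ($k=2$). Let
$f:X\to X$ be a dominant 1-stable rational map with $\lambda_2<\lambda$ and finite
energy. Then $g$ is continuous on $X\setminus\I_f$. Moreover there are algebraic
sets $Y_n\subset\I_f$ of codimension two and degree $O(\delta_n)$ such that, on all
of $X$,
$$
g\ \geq\ -C+C\sum_{n\geq0}\frac{\delta_n}{\lambda^n}\log\dist(\cdot,Y_n).
$$
In particular $\{g=-\infty\}$ has Hausdorff dimension at most $2k-4$, and
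$T\wedge S$ is well defined for every positive closed $(1,1)$-current $S$.}
\vskip.3cm

The lower bound is useful even when $\I_f$ is large. It shows that $T$ charges
no hypersurface, and on a surface it gives a positive answer to Question 5.1 of
[DG] for maps of finite energy, invertible or not.

In section 1 we state the bound on the speed of approach and deduce regularity
from it. Section 2 proves the bound on surfaces, where the argument is short
because a cycle of codimension two is a finite sum of points. Sections 3 and 4
treat $\P^k$. There we move $Z$ by a linear map until it passes through $f^n(x)$,
and we follow the Chow form of $f^{n*}Z$ with $n$ applications of the Schwarz
lemma. Direct estimates of resultants lose a factor $\exp(C\lambda^n)$, which is
exactly too much. The point of section 3 is to reduce this loss to
$\exp(C\delta_n)$. The use of Chow forms to measure distance comes from
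transcendence theory (see [P], [JKS]), and deforming a cycle by automorphisms of
$\P^k$ is a device we take from [DS].

In section 5 we show that the energy condition is automatic for maps with
algebraic coefficients.

\vskip.3cm
\noindent{\bf Theorem B.}
{\it Every dominant 1-stable rational map of $\P^k$ with $\lambda_2<\lambda$ that is
defined over a number field has finite energy. Hence it satisfies all the
conclusions of Theorem A.}
\vskip.3cm

The idea of deriving an energy condition from the product formula is due to
Jonsson and Reschke [JR], who treated birational surface maps. Gauthier and Vigny
[GV] applied it to a class of birational maps of $\P^k$. Here $f$ need not be
invertible, and nothing is assumed about the dimension of its indeterminacy or
contracted loci.

When the Diophantine term is under control we get a modulus of continuity. On a
surface, $I^-$ denotes the finite set of images of curves contracted by $f$.

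\vskip.3cm
\noindent{\bf Theorem C.}
{\it Let $f:X\to X$ be dominant and 1-stable with $\lambda_2<\lambda$. Assume that
\begin{enumerate}
\item[(a)] $X$ is a projective surface and $I^-\cap\I_f=\emptyset$; or
\item[(b)] $X=\P^k$, and some line avoids $I_f$ and has image disjoint from $\I_f$; or
\item[(c)] $X=\P^k$ and $f$ is a polynomial map of $\C^k$.
\end{enumerate}
Then for every positive $\alpha<\log\lambda/\log\lambda_2-1$ we have, locally on
$X\setminus\I_f$,
$$
|g(x)-g(y)|\leq C\,|\log\dist(x,y)|^{-\alpha}.
$$
If $k=2$ and $\lambda_2\geq2$, one can take $\alpha=\log\lambda/\log\lambda_2-1$.}
\vskip.3cm

This is the conclusion of Theorem 3.4 in [DG], with their hypothesis on the speed
of approach replaced by $\lambda_2<\lambda$. Section 6 is devoted to three examples.
They show that continuity can fail when $\lambda_2=\lambda$, that it can fail
without finite energy, and that the exponent in Theorem C cannot be improved.

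We do not treat maps that are not 1-stable, nor manifolds other than $\P^k$ in
dimension three or more. For noninvertible maps we do not claim that finite
energy is necessary for continuity.

\section{Green functions}

Throughout, $X$ is $\P^k$ with $k\geq2$, or a smooth surface embedded in a
projective space, in which case $k=2$. We use the chordal distance
$\dist([x],[y])=|x\wedge y|/|x||y|\leq1$ and put $\dist(\cdot,\emptyset)=1$. The
letters $c,C,M$ denote positive constants which may change from line to line.
They never depend on the time $n$ or on the point considered.

Let $f:X\to X$ be a dominant rational map. We assume it is \emph{1-stable}:
$(f^n)^*=(f^*)^n$ on $H^{1,1}(X)$ for all $n$. Equivalently, no iterate maps a
hypersurface into $I_f$ ([S], [DF]). Let $I_n$ be the set of points $x$ such that
one of $x,\dots,f^{n-1}x$ lies in $I_f$. It is algebraic of codimension at least
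two, and $\I_f=\overline{\bigcup I_n}$.

Let $\lambda>1$ be the spectral radius of $f^*$ on $H^{1,1}(X)$. On a surface,
$\lambda_2$ is the topological degree and $\delta_n=\lambda_2^n$. On $\P^k$, $\delta_n$
is the degree of the strict preimage under $f^n$ of a generic linear subspace of
codimension two, and $\lambda_2=\lim\delta_n^{1/n}$ [RS]. We assume
$\lambda_2<\lambda$.

There are a smooth closed $(1,1)$-form $\theta$ and a function $\gamma\leq0$, smooth
off $I_f$, with $\lambda^{-1}f^*\theta=\theta+dd^c\gamma$. The Green function is
$$
g=\sum_{n\geq0}\lambda^{-n}\gamma\circ f^n ,
$$
and $T=\theta+dd^cg$ is a positive current ([S]; [DG], section 2). On $\P^k$ we
lift $f$ to a homogeneous map $F$ of $\C^{k+1}$, of degree $d=\lambda$, and take
$\gamma=d^{-1}\log(|F(x)|/|x|^d)$. Then $I_n=\{F^n=0\}$. In both cases
\begin{equation}\label{basic}
-\gamma\leq C+M\log\frac1{\dist(\cdot,I_f)},\qquad
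\|Df\|+|d\gamma|\leq \frac{C}{\dist(\cdot,I_f)^{M}}.
\end{equation}
On $\P^k$ this follows from the \L ojasiewicz inequality. For surfaces see (3) and
(4) in [DG].

Our main estimate, proved in sections 2 and 4, is the following. \emph{There are
algebraic sets $Y_n\subset\I_f$ of pure codimension two and degree at most
$C\delta_n$ such that, for all $n$ and all $x\notin I_n$,}
\begin{equation}\label{main}
\log\frac1{\dist(f^nx,I_f)}\leq C\delta_n\log\frac1{\dist(x,Y_n)}
+C\sum_{j=0}^n(\delta_j+e_j).
\end{equation}
Here $e_j=\sum_Z\E(f^{j*}Z)$, where $Z$ runs through a fixed finite set of
codimension two components of some $I_m$. Thus finite energy implies
$\sum\lambda^{-j}e_j<\infty$, and Theorem A follows from the next result.

\begin{thm}\label{cont}
Assume \eqref{main} and $\sum\lambda^{-j}e_j<\infty$. Then the series defining $g$
converges uniformly on compact subsets of $X\setminus\I_f$, and $g$ satisfies the
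lower bound in Theorem A. If $\nu$ is a finite measure such that
$\nu(B(x,r))\leq Cr^{2k-4+\varepsilon}$ for some $\varepsilon>0$ and all $x,r$, then
$e^{-ag}\in L^1(\nu)$ for some $a>0$.
\end{thm}

\begin{proof}
Put $s_n=\sum_{j\leq n}(\delta_j+e_j)$. Since $\lambda_2<\lambda$, we have
$\sum\lambda^{-n}s_n<\infty$. By \eqref{basic} and \eqref{main},
$$
0\leq-\gamma(f^nx)\leq C\delta_n\log\frac1{\dist(x,Y_n)}+Cs_n .
$$
Multiplying by $\lambda^{-n}$ and summing gives the first two assertions.

By Lelong's inequality, an $r$-separated subset of $Y_n$ has at most
$C\delta_nr^{4-2k}$ points. Hence
$\nu\{\dist(\cdot,Y_n)<r\}\leq C\delta_nr^\varepsilon$, and so
$\int\dist(\cdot,Y_n)^{-\varepsilon/2}d\nu\leq C\delta_n$. Let $w_n$ be proportional
to $\delta_n\lambda^{-n}$, with $\sum w_n=1$. For small $a$, the lower bound on $g$
and H\"older's inequality give
$$
\int e^{-ag}d\nu\leq C\int\prod_n\dist(\cdot,Y_n)^{-\varepsilon w_n/2}d\nu
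\leq C\prod_n(C\delta_n)^{w_n}<\infty . \qedhere
$$
\end{proof}

By Frostman's lemma, $\{g=-\infty\}$ then has dimension at most $2k-4$. The trace
measure of a positive closed $(1,1)$-current $S$ satisfies the hypothesis on $\nu$
with $\varepsilon=2$. So $g$ is integrable with respect to it, and
$T\wedge S=\theta\wedge S+dd^c(gS)$ is well defined.

The modulus of continuity comes from \eqref{main} as in section 3 of [DG].

\begin{thm}\label{modulus}
Assume \eqref{main}, and that $\delta_n+e_n=O(\beta^n)$ with $1<\beta<\lambda$. Put
$\alpha=\log\lambda/\log\beta-1$. Then
$|g(x)-g(y)|\leq C|\log\dist(x,y)|^{-\alpha}$ locally on $X\setminus\I_f$.
\end{thm}

\begin{proof}
Fix a coordinate ball $B\Subset X\setminus\I_f$. On $B$ we have
$\dist(f^nx,I_f)\geq\exp(-C\beta^n)$. By \eqref{basic} and the chain rule,
$|\gamma\circ f^n|\leq C\beta^n$ and $|d(\gamma\circ f^n)|\leq\exp(C\beta^n)$ on $B$.
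Splitting the series at index $n$, we obtain for $x,y\in B$
$$
|g(x)-g(y)|\leq C_1\exp(C_1\beta^n)\dist(x,y)+C_1(\beta/\lambda)^n .
$$
For $x$ close to $y$, take the largest $n$ with
$C_1\beta^n\leq\frac12|\log\dist(x,y)|$. It remains to note that
$(\beta/\lambda)^n=(\beta^n)^{-\alpha}$.
\end{proof}

\section{Surface maps}

In this section $X\subset\P^N$ is a surface. Let $\pi_1,\pi_2$ be the projections
from the graph of $f$. The map $\pi_2$ is finite over $X\setminus I^-$. For
$y\notin I^-$ we therefore have an effective $0$-cycle $f^*y=\pi_{1*}\pi_2^*y$ of
degree $\lambda_2$, which depends continuously on $y$.

Let $p\in I_f$. We claim that the cycles $f^{n*}p$ are all defined, are supported
in $I_{n+1}$, and avoid $I^-$. Indeed, a point $z$ of $f^{n*}p$ is joined to $p$ by
a chain of $n$ steps in the graph. The first point of this chain that lies in
$I_f$ is an honest iterate of $z$. Hence $z\in I_{n+1}$, and $z\notin I^-$ by
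1-stability.

\begin{defi}\label{defsurf}
For an effective $0$-cycle $W$ we set
$\E(W)=\sum_{z\in W}\log(1/\dist(z,I^-))$, counting multiplicities. The map $f$ has
finite energy if $\sum\lambda^{-n}\E(f^{n*}p)<\infty$ for every $p\in I_f$.
\end{defi}

We write $D(x,W)=\sum_{z\in W}\log(1/\dist(x,z))$.

\begin{thm}\label{surf}
For $p\in I_f$ and $x\notin I_n$,
$$
\log\frac1{\dist(f^nx,p)}\leq D(x,f^{n*}p)
+\sum_{j<n}\big(C\lambda_2^j+M\E(f^{j*}p)\big).
$$
\end{thm}

\begin{proof}
We first show that for $x\notin I_f$ and $y\notin I^-$,
\begin{equation}\label{onestep}
\prod_{z\in f^*y}\dist(x,z)\leq C\,\frac{\dist(fx,y)}{\dist(y,I^-)^M}.
\end{equation}
Represent points by unit vectors, and let $P_y(u)=\prod_{z\in f^*y}u(z)$, where $u$
is a linear form on $\C^{N+1}$. The map $y\mapsto[P_y]$ from $X$ to a projective
space is rational, and it is holomorphic off $I^-$. Its derivative is thus bounded
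by $C\dist(\cdot,I^-)^{-M}$, and we may assume $M\geq1$.

Fix a small $c>0$. If $\dist(fx,y)\geq c\dist(y,I^-)$, then \eqref{onestep} is
trivial. Otherwise $fx\notin I^-$, and the distance from $[P_y]$ to $[P_{fx}]$ is at
most the right side of \eqref{onestep}. Since $x$ belongs to $f^*(fx)$, the
polynomial $P_{fx}$ vanishes at all $u$ with $u(x)=0$. So for unit forms $u$ of
this kind, $|P_y(u)|$ is also bounded by the right side of \eqref{onestep}. The
mean of $\log|u(z)|$ over these forms is $\log\dist(x,z)$ minus a constant. This
proves \eqref{onestep}.

Taking logarithms and summing over $y\in W$ gives
$$
D(fx,W)\leq D(x,f^*W)+C\deg W+M\E(W).
$$
Apply this to the point $f^{n-j-1}x$ and the cycle $W=f^{j*}p$ for
$j=0,\dots,n-1$, and add.
\end{proof}

Estimate \eqref{main} follows, with $Y_n$ the union of the supports of the
$f^{n*}p$ and $e_j=\sum_{p\in I_f}\E(f^{j*}p)$. If $I^-\cap\I_f=\emptyset$ then
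$e_j=O(\lambda_2^j)$, and Theorem \ref{modulus} yields case (a) of Theorem C.

\begin{rqe}
On a surface $\theta$ need not be positive, so the sum of the series is a priori
only equal almost everywhere to the quasi-plurisubharmonic potential of $T$. This
causes no trouble. Under finite energy, Theorem \ref{surf} bounds $g$ from below by
$-C-M\sum_{n,p}\lambda^{-n}D(\cdot,f^{n*}p)$. This function is itself
quasi-plurisubharmonic, so the bound holds at every point for the potential of $T$.
\end{rqe}

\section{Resultants}

From now on $X=\P^k$. Let $V_e$ be the space of maps $\Psi:\C^2\to\C^{k+1}$ whose
components are binary forms of degree $e$, with the Euclidean norm on
coefficients. We call its elements \emph{curves}, and those of $V_1$ \emph{lines}.
If $S\subset\P^k$ is algebraic, $\hat S\subset\C^{k+1}$ denotes the cone over it,
origin included. A curve $\Psi$ \emph{meets} $S$ if $\Psi(t)\in\hat S$ for some
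$t\neq0$.

For a homogeneous polynomial $P$ on $V_e$, let $\|P\|$ be the maximum of $|P|$ on
the unit sphere and $m(P)$ the mean of $\log|P|$ there. We use the standard
inequalities
\begin{equation}\label{mahler}
\begin{gathered}
\log\|P\|-C\deg P\leq m(P)\leq\log\|P\|,\\
\|P_1\|\,\|P_2\|\leq e^{C\deg(P_1P_2)}\|P_1P_2\| .
\end{gathered}
\end{equation}
The first expresses the compactness of normalized plurisubharmonic functions of
logarithmic growth, and the second follows from it. The constant depends on $k$
and $e$, and we need these bounds only for $e=1$ and $e=d$.

\begin{lem}\label{degree}
Let $Z\subset\P^k$ be irreducible of codimension two, and let $V\subset V_e$ be a
linear subspace. Assume that evaluation at any point of $\P^1$ maps $V$ onto
$\C^{k+1}$. Assume also that evaluation at a pair of distinct points maps $V$ onto
$\C^{k+1}\times\C^{k+1}$, except for finitely many pairs.

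Then the curves of $V$ that meet $Z$ form an irreducible hypersurface of degree
$2e\deg Z$. Those that meet $Z$ at two distinct points of $\P^1$ lie in a subvariety
of codimension at least two.
\end{lem}

\begin{proof}
The set $\{(\Psi,t):\Psi(t)\in\hat Z\}\subset\P(V)\times\P^1$ is a fibre bundle over
$\P^1$, irreducible of codimension two. Its class is $\deg Z\,(h+ep)^2$, where $h,p$
are the hyperplane classes of the two factors. Meeting $Z$ at a given
nonexceptional pair of points imposes four conditions, and these pairs form a
two-parameter family. Each exceptional pair imposes at least two conditions. This
proves the last assertion. It also shows that the projection to $\P(V)$ is
birational onto its image. The degree of the image is therefore the coefficient
$2e\deg Z$ of $hp$.
\end{proof}

For $V=V_e$ we denote the irreducible equation of this hypersurface by
$\Res_{Z,e}$. It is defined up to a scalar. We extend the notation
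multiplicatively to effective cycles $W$ of codimension two, and call any scalar
multiple of some $\Res_{W,e}$ a \emph{resultant}. For $e=1$ this is the Chow form
of $W$.

The curves meeting a set of codimension at least three have codimension at least
two. Hence \emph{a polynomial whose zeros all meet a fixed algebraic set of
codimension at least two is a resultant.}

Let $\sigma(t_0,t_1)=(t_0^d,t_1^d)$. Comparing zeros and degrees, we see that up to
a nonzero scalar
\begin{equation}\label{cover}
\Res_{W,de}(\Psi\circ\sigma)=\Res_{W,e}(\Psi)^d .
\end{equation}
For a polynomial $Q$ on $V_d$, we define a polynomial on $V_1$ by
$Q^\sigma(\ell)=Q(\ell\circ\sigma)$. Note that $\|\ell\circ\sigma\|=\|\ell\|$, so that
$\|Q^\sigma\|\leq\|Q\|$.

The next lemma is a classical fact about Chow forms (compare [P], [JKS]).

\begin{lem}\label{lower}
Let $q$ be a Chow form of $W$ and $x\in\P^k$. There is a line $\ell$ with
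$\|\ell\|=1$ and $[\ell(1,0)]=x$ such that
$$
|q(\ell)|\geq\big(c\dist(x,W)\big)^{\deg W}\|q\| ,
$$
where $c>0$ depends only on $k$.
\end{lem}

\begin{proof}
Identify a line with a pair of vectors, and $x$ with a unit vector. Choose $\ell_0$
of norm one with $|q(\ell_0)|=\|q\|$, and a three-dimensional subspace $\Pi$
containing $x$ and the image of $\ell_0$. As $\ell_0$ misses $W$, the set
$W\cap\P(\Pi)$ is finite. So for $u,v\in\Pi$,
$$
q(u,v)=\kappa\prod_{i=1}^{\deg W}\det(u,v,z_i),
$$
where the $z_i\in\Pi$ are unit vectors representing points of $W$. Evaluating at
$\ell_0$ gives $|\kappa|\geq\|q\|$. The mean of $\log|\det(x,v,z_i)|$ over unit vectors
$v\in\Pi$ is $\log\dist(x,z_i)$ minus a constant. Hence $\ell=(x,v)/\sqrt2$ works for
some $v$.
\end{proof}

Our key tool says that the norm of a resultant on $V_d$ can be read off from the
$d$-fold covers of lines, with a loss that is only exponential in its degree.

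\begin{pro}\label{norming}
There is $C=C(k,d)$ such that $\|Q\|\leq e^{C\deg Q}\|Q^\sigma\|$ for every resultant
$Q$ on $V_d$.
\end{pro}

\begin{proof}
By \eqref{mahler} it suffices to prove $m(Q)\leq m(Q^\sigma)+C\deg Q$. This
inequality is additive, so we may take $Q=\Res_{W,d}$ with $W$ irreducible.

Choose $\ell$ and $\Psi$ independently and uniformly in the unit spheres of $V_1$
and $V_d$, and put $\Psi_\tau=\ell\circ\sigma+\tau\Psi$. The polynomial
$\tau\mapsto Q(\Psi_\tau)$ has constant term $Q^\sigma(\ell)$ and leading coefficient
$Q(\Psi)$. Let $n_W(r)$ be the number of its zeros in the disc $|\tau|<r$. Jensen's
formula gives
$$
\log|Q(\Psi)|\leq\int_0^1\log|Q(\Psi_{e^{2\pi is}})|\,ds=\log|Q^\sigma(\ell)|+N_W,
$$
where $N_W=\int_0^1n_W(r)\,dr/r$. Thus $m(Q)\leq m(Q^\sigma)+\mathbf E\,N_W$, with
$\mathbf E$ denoting expectation. The same formula shows that
$\mathbf E\,N_W<\infty$.

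Almost surely $\ell\circ\sigma$ is not a zero of $Q$, and the direction $\Psi$ is
generic. The pencil $(\Psi_\tau)$ is then transverse to $\{Q=0\}$. It also avoids
the curves that meet $W$ twice and the curves with a base point, since both sets
have codimension at least two. So $n_W(r)$ is the number of preimages of $W$ under
the holomorphic map
$$
\varphi:\{|\tau|<r\}\times\P^1\to\P^k,\qquad\varphi(\tau,t)=[\Psi_\tau(t)] .
$$
The law of $(\ell,\Psi)$ is invariant under the unitary group of $\C^{k+1}$. The
average of the unitary translates of $[W]$ is $\deg W\cdot\omega^2$, where $\omega$
is the Fubini--Study form. Therefore
$$
\mathbf E\,n_W(r)=\deg W\cdot\mathbf E\int\varphi^*\omega^2=\deg W\cdot\mathbf E\,n_L(r),
$$
where $L$ is a fixed linear subspace of codimension two. We conclude that
$\mathbf E\,N_W=\deg W\cdot\mathbf E\,N_L$, as desired.
\end{proof}

\section{Maps of projective space}

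We multiply $F$ by a small positive rational number so that $\|F\circ\ell\|\leq1$
whenever $\|\ell\|\leq1$. For a polynomial $Q$ on $V_d$ we write
$Q^F(\ell)=Q(F\circ\ell)$. Then $\|Q^F\|\leq\|Q\|$.

\subsection{Pulling back Chow forms}
Let $Z$ be an irreducible component of codimension two of some $I_m$. For a
$(k+1)\times(k+1)$ matrix $A$ and a curve $\Psi\in V_e$, with $e=1$ or $d$, put
$$
P_{n,e}(A,\Psi)=\Res_{Z,ed^n}(A\circ F^n\circ\Psi).
$$
This vanishes exactly when $\Psi$ meets the cone $(AF^n)^{-1}(\hat Z)$. If that cone
contains a hypersurface then $P_{n,e}(A,\cdot)=0$. Otherwise $P_{n,e}(A,\cdot)$ is a
nonzero resultant. When $A$ is the identity $\mathbf 1$, the cone lies in
$\hat I_{n+m}$, so we are in the second case.

Write $P_{n,e}=B_{n,e}(\Psi)\,Q_{n,e}(A,\Psi)$, where $B_{n,e}$ collects all the
irreducible factors that do not involve $A$. A generic translate of $Z$ misses any
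given curve in $\P^k$. So $B_{n,e}$ vanishes only at curves that meet $I_n$. We set
$$
q_n(A)=Q_{n,1}(A,\cdot),\qquad\tilde q_n(A)=Q_{n,d}(A,\cdot).
$$
These are resultants that depend polynomially on $A$, and they are nonzero at
$A=\mathbf 1$.

\begin{lem}\label{pull}
After multiplying $\tilde q_n$ by a nonzero constant, the following hold.
\begin{enumerate}
\item[(i)] $\tilde q_n(A)^\sigma=q_n(A)^d$.
\item[(ii)] $\tilde q_n(A)^F=b_n\,q_{n+1}(A)$, where $b_n$ is a nonzero polynomial on
$V_1$ that does not depend on $A$.
\item[(iii)] $q_n(A)$ has degree $2\delta_n\deg Z$. For generic $A$ it is the Chow form
of the strict preimage of $A^{-1}Z$ under $f^n$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $P_{n,d}(A,F\circ\ell)=P_{n+1,1}(A,\ell)\not\equiv0$, and $Q_{n+1,1}$ is
primitive as a polynomial in $A$ with coefficients in $\C[V_1]$. Gauss's lemma
gives (ii).

In the same way, \eqref{cover} gives $\tilde q_n(A)^\sigma=b\,q_n(A)^d$ for some
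polynomial $b$ on $V_1$. Suppose $b$ is not constant. It divides the resultant
$\tilde q_n(\mathbf 1)^\sigma$, so it has a factor $\Res_{W,1}$ with $W$ irreducible.
Since $\tilde q_n(A)$ is a resultant, \eqref{cover} shows that $\Res_{W,d}$ divides
$\tilde q_n(A)$ for every $A$. Then $\Res_{W,d}$ divides $Q_{n,d}$, contrary to the
definition of $B_{n,d}$. This proves (i).

A generic line $\ell$ misses $I_n$. It is also mapped birationally onto its image by
$f^n$, because a generic line through a generic point misses the other points of
the same fibre. Lemma \ref{degree} therefore applies to the space
$V=\{A\circ F^n\circ\ell\}$. It shows that $P_{n,1}(\cdot,\ell)$ vanishes on an
irreducible hypersurface whose degree equals its own, so it is irreducible. Hence
$Q_{n,1}$ is squarefree, and so is $q_n(A)$ for generic $A$.

For generic $A$, the Chow form of a component of $I_n$ cannot divide $q_n(A)$, since
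it would then divide $Q_{n,1}$. So $q_n(A)$ is the Chow form of the reduced strict
preimage of $A^{-1}Z$. By Kleiman's transversality theorem [K], this preimage has
degree $\delta_n\deg Z$.
\end{proof}

We let $f^{n*}Z$ be the cycle with Chow form $q_n(\mathbf 1)$. By (iii) it is the
limit of the strict preimages of generic nearby translates of $Z$. It has degree
$\delta_n\deg Z$ and is supported in $I_{n+m}$. By (i), its resultant on $V_d$ is
$\tilde q_n(\mathbf 1)$.

\begin{defi}\label{defproj}
For an effective cycle $W$ of codimension two we set
$$
\E(W)=\log\frac{\|Q\|}{\|Q^F\|}\in[0,+\infty],\qquad\text{where }Q=\Res_{W,d}.
$$
The map $f$ has finite energy if $\sum d^{-n}\E(f^{n*}Z)<\infty$ for every
codimension two component $Z$ of every $I_m$.
\end{defi}

Observe that $\E(W)=+\infty$ exactly when the image of every line meets $W$, that
is, when $f$ maps some hypersurface into $W$.

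\begin{rqe}
On $\P^2$ the two definitions of finite energy agree. Indeed, for a point $z$ the
polynomial $(\Res_{z,d})^F$ depends polynomially on $z$, and it vanishes identically
exactly when $z\in I^-$. By the \L ojasiewicz inequality and \eqref{mahler}, the two
versions of $\E(W)$ are comparable up to an error $O(\deg W)$.
\end{rqe}

\subsection{The speed of approach}

\begin{thm}\label{speed}
For all $n$ and all $x\notin I_n$,
$$
\log\frac1{\dist(f^nx,Z)}\leq\delta_n\deg Z\,\log\frac1{\dist(x,f^{n*}Z)}
+\sum_{j<n}\E(f^{j*}Z)+C\sum_{j\leq n}\delta_j .
$$
\end{thm}

\begin{proof}
Put $E_n=\E(f^{n*}Z)$. It is finite by Lemma \ref{pull}(ii).

{\bf Step 1.} We compare the variations of $q_{n+1}$ and $q_n$. The product
$b_nq_{n+1}(A)$ has degree $2d^2\delta_n\deg Z$. Using \eqref{mahler}, Lemma
\ref{pull} and Proposition \ref{norming}, we get for every $A$
$$
\|b_n\|\,\|q_{n+1}(A)\|\leq e^{C\delta_n}\|\tilde q_n(A)^F\|
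\leq e^{C\delta_n}\|\tilde q_n(A)\|\leq e^{C'\delta_n}\|q_n(A)\|^d .
$$
At $A=\mathbf 1$ we have an inequality in the other direction:
$$
\|b_n\|\,\|q_{n+1}(\mathbf 1)\|\geq\|\tilde q_n(\mathbf 1)^F\|
=e^{-E_n}\|\tilde q_n(\mathbf 1)\|\geq e^{-E_n}\|q_n(\mathbf 1)\|^d .
$$
Dividing the first by the second yields
\begin{equation}\label{ratio}
\frac{\|q_{n+1}(A)\|}{\|q_{n+1}(\mathbf 1)\|}\leq e^{E_n+C'\delta_n}
\left(\frac{\|q_n(A)\|}{\|q_n(\mathbf 1)\|}\right)^d .
\end{equation}

{\bf Step 2.} We construct radii $r_n$ such that, for the operator norm,
\begin{equation}\label{schwarz}
\|q_n(A)-q_n(\mathbf 1)\|\leq\frac{\|A-\mathbf 1\|}{r_n}\,\|q_n(\mathbf 1)\|
\quad\text{whenever }\|A-\mathbf 1\|<r_n .
\end{equation}
A suitable $r_0$ exists because $q_0$ is a polynomial. Assume \eqref{schwarz} for
$n$. On the ball $\|A-\mathbf 1\|<r_n$ we have $\|q_n(A)\|\leq2\|q_n(\mathbf 1)\|$. By
\eqref{ratio}, on the same ball,
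$$
\|q_{n+1}(A)\|\leq K_n\|q_{n+1}(\mathbf 1)\|,\qquad K_n=2^de^{E_n+C'\delta_n}\geq1 .
$$
The Schwarz lemma, applied to $q_{n+1}(A)-q_{n+1}(\mathbf 1)$, now gives
\eqref{schwarz} for $n+1$ with $r_{n+1}=r_n/2K_n$. Thus
\begin{equation}\label{radius}
\log\frac1{r_n}\leq C+\sum_{j<n}(E_j+C\delta_j).
\end{equation}

{\bf Step 3.} Let $x\notin I_n$ and $s=\dist(f^nx,Z)$. Choose unit vectors $y$
representing $f^nx$ and $z\in\hat Z$ with $|y-z|\leq2s$. The matrix
$A=\mathbf 1+\langle\cdot,y\rangle(z-y)$ sends $y$ to $z$, and
$\|A-\mathbf 1\|\leq2s$.

We have $P_{n,1}(A,\ell)=0$ for every line $\ell$ through $x$. A generic such line
misses $I_n$, so $B_{n,1}(\ell)\neq0$. Hence $q_n(A)$ vanishes on all lines through
$x$. For such lines of norm one, we deduce that
$$
|q_n(\mathbf 1)(\ell)|\leq\frac{2s}{r_n}\|q_n(\mathbf 1)\| .
$$
This follows from \eqref{schwarz} if $2s<r_n$, and is trivial otherwise. Lemma
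\ref{lower} then gives
$$
\big(c\dist(x,f^{n*}Z)\big)^{\delta_n\deg Z}\leq2s/r_n ,
$$
and we conclude with \eqref{radius}.
\end{proof}

To obtain \eqref{main} we must also account for the components of $I_f$ of higher
codimension.

\begin{lem}\label{cover2}
For some $m$, the set $I_f$ is contained in the union of the codimension two
components of $I_{m+1}$.
\end{lem}

\begin{proof}
If every $I_n$ had codimension at least three, a generic plane would miss it and we
would have $\delta_n=d^{2n}$. This contradicts $\lambda_2<d$. So some $I_m$ has a
component $Z$ of codimension two. The cone $F^{-1}(\hat Z)$ contains
$F^{-1}(0)=\hat I_f$. All its components have codimension at most two, by the
dimension theorem in $\C^{k+1}$. They lie in $\hat I_{m+1}$, so their codimension is
exactly two.
\end{proof}

Apply Theorem \ref{speed} to each of these finitely many components $Z$. Let $Y_n$
be the union of the supports of the corresponding cycles $f^{n*}Z$. This proves
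\eqref{main} on $\P^k$, and completes the proof of Theorem A.

\subsection{Proof of Theorem C}
Case (a) was treated in section 2. In case (b), let $\ell$ be the given line, of norm
one, and put $\Psi_0=F\circ\ell$. By compactness there is $\rho>0$ such that no curve
within distance $\rho$ of $\Psi_0$ meets any $I_n$. So
$Q=\Res_{f^{n*}Z,d}$ has no zero in this ball. Restrict $Q$ to the complex line
joining $\Psi_0$ to a point of the unit sphere where $|Q|$ is maximal, and factor it.
We find
$$
\|Q\|\leq(1+2/\rho)^{\deg Q}|Q(\Psi_0)|\leq(1+2/\rho)^{\deg Q}\|Q^F\| .
$$
Thus $e_n=O(\delta_n)$. Theorem \ref{modulus} applies for every $\beta$ with
$\lambda_2<\beta<\lambda$, and also for $\beta=\lambda_2$ if $k=2$ and
$\lambda_2\geq2$.

In case (c), let $H$ be the hyperplane at infinity. It contains $\I_f$, and $f$ maps
$H\setminus I_f$ into $H$. Suppose that $f^n$ is not constant on $H$. Restrict $f^n$
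to a generic affine plane and compose with two generic linear forms. This gives a
polynomial map of $\C^2$ of degree $d^n$ whose two leading forms are not
proportional. Near a generic point of the line at infinity it takes the form
$(\xi,\tau)\mapsto(\xi,\tau^{d^n})$ in suitable coordinates. Hence
$\delta_n\geq d^n$.

Since $\lambda_2<d$, some iterate $h=f^n$ must therefore contract $H$ to a point
$p\in H$. By 1-stability $p$ lies in no $I_j$. A neighborhood of $p$ in $H$ is then
mapped by $h$ to $p$, so it meets no $I_j$, and $p\notin\I_f$. The image under $h$ of
a generic line meets $H$ only at $p$. So $h$ satisfies (b). The maps $h$ and $f$ have
the same set $\I_f$, the same Green function up to a constant, and the same ratio
$\log\lambda/\log\lambda_2$. This finishes the proof. \qed

\section{Maps over number fields}

Assume that $F$ has algebraic coefficients, and let $Z$ be a codimension two
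component of some $I_m$. Choose a number field $K\subset\C$ over which $F$ and $Z$
are defined. All the polynomials in Lemma \ref{pull} can then be taken with
coefficients in $K$. We abbreviate $q_n=q_n(\mathbf 1)$ and
$\tilde q_n=\tilde q_n(\mathbf 1)$, so that
$$
\tilde q_n^{\,\sigma}=q_n^d,\qquad\tilde q_n^{\,F}=b_n\,q_{n+1}.
$$

For a place $v$ of $K$, let $|P|_v$ be the largest $v$-adic absolute value of a
coefficient of $P$. Put $n_v=[K_v:\Q_v]/[K:\Q]$. The height
$h(P)=\sum_vn_v\log|P|_v$ of a nonzero polynomial is nonnegative, by the product
formula. At the finite places, $|\cdot|_v$ is multiplicative by Gauss's lemma. At the
infinite places, $\log|P|_v$ differs by $O(\deg P)$ from the logarithm of the sup
norm used above. We need the analogue of Proposition \ref{norming} at the finite
places.

\begin{lem}\label{finite}
If $v$ is finite and $Q$ is a resultant on $V_d$ with coefficients in $K$, then
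$|Q|_v=|Q^\sigma|_v$.
\end{lem}

\begin{proof}
We work over an algebraic closure of $K_v$ and scale $Q$ so that $|Q|_v=1$. A bar
denotes reduction to the residue field. Let $W$ be the support of the cycle defining
$Q$. Its reduction $\overline W$ has codimension two.

Let $\overline\Psi$ be a zero of $\overline Q\neq0$. Choose an affine line through
$\overline\Psi$ on which $\overline Q$ does not vanish identically. Lift this line and
factor the restriction of $Q$ to it. This produces a zero $\Psi$ of $Q$, with integral
coefficients, that reduces to $\overline\Psi$. Now $\Psi(t)\in\hat W$ for some $t$ of
norm one, so $\overline\Psi$ meets $\overline W$.

Choose a line $\overline\ell$ that does not meet $\overline W$. Then neither does
$\overline\ell\circ\sigma$, so $\overline Q(\overline\ell\circ\sigma)\neq0$. Thus
$Q^\sigma$ has integral coefficients and nonzero reduction.
\end{proof}

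\noindent{\it Proof of Theorem B.}
Apply Lemma \ref{finite} at the finite places, and Proposition \ref{norming} to the
complex conjugates of $\tilde q_n$ under the embeddings of $K$. We obtain
$$
h(\tilde q_n)\leq d\,h(q_n)+C\delta_n .
$$
By Gauss's lemma and \eqref{mahler},
$$
h(\tilde q_n^{\,F})\geq h(b_n)+h(q_{n+1})-C\delta_n\geq h(q_{n+1})-C\delta_n .
$$
Now put $E_{n,v}=\log|\tilde q_n|_v-\log|\tilde q_n^{\,F}|_v$. The triangle inequality
gives $E_{n,v}\geq-C_v\delta_n$, and we can take $C_v=0$ at each finite place where $F$
has integral coefficients. At the place $v_0$ given by $K\subset\C$ we have
$E_{n,v_0}=\E(f^{n*}Z)+O(\delta_n)$. Since
$\sum_vn_vE_{n,v}=h(\tilde q_n)-h(\tilde q_n^{\,F})$, it follows that
$$
n_{v_0}\,\E(f^{n*}Z)\leq d\,h(q_n)-h(q_{n+1})+C\delta_n .
$$
Multiply by $d^{-n-1}$ and sum over $n<N$. The heights telescope, and $h(q_N)\geq0$,
so
$$
n_{v_0}\sum_{n<N}\frac{\E(f^{n*}Z)}{d^{n+1}}\leq h(q_0)+C\sum_{n\geq0}\frac{\delta_n}{d^{n+1}} .
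$$
The right side is finite because $\lambda_2<d$. \qed

\section{Examples}

The first two examples are known. We recall them because they show that both
hypotheses of Theorem A are needed. For a polynomial map we write
$G=\lim d^{-n}\log^+|f^n|$, which differs from $g$ on $\C^k$ by a smooth function.

\subsection{Equal dynamical degrees}
The following map is of the kind considered in [GS]. Let $\zeta=(3+4i)/5$, which has
modulus one and is not a root of unity, and put
$$
f(z,w)=(z-w)\cdot(\zeta z,w).
$$
We have $f^n(z,w)=c_n\cdot(\zeta^nz,w)$, where $c_0=1$ and
$c_{n+1}=c_n^2\,(\zeta^nz-w)$. So $f$ is 1-stable on $\P^2$, and
$\lambda=\lambda_2=2$. It is defined over $\Q(i)$. The set $\I_f$ lies at infinity and
is disjoint from $I^-=\{(0,0)\}$. However $G=\max(0,u)$, where
$$
u(z,w)=\sum_{n\geq0}2^{-n-1}\log|\zeta^nz-w| .
$$
On the torus $|z|=|w|=2$, the function $u$ has mean $\log2$ and equals $-\infty$ on a
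dense set. Hence $G$ is discontinuous at some points of $\C^2$.

\subsection{Infinite energy}
Let $f$ be a 1-stable birational map of $\P^2$ with $\lambda>1$. By [BD], $f$ has
finite energy if and only if $g$ is finite at each point of $I^-$. Since
$g=\gamma+\lambda^{-1}g\circ f$, infinite energy forces $g\equiv-\infty$ on some
contracted curve. For these maps, finite energy is therefore equivalent to the lower
bound in Theorem A.

Section 6.2 of [DG], which builds on an example of Favre [F], gives quadratic maps of
infinite energy that preserve the three coordinate lines and satisfy
$\I_f\subset\{xyz=0\}$. None of these three lines is contracted. So $g$ equals
$-\infty$ along a curve that is not contained in $\I_f$, although
$\lambda_2=1<2=\lambda$.

\subsection{The exponent in Theorem C}
For integers $2\leq m<d$, put
$$
f(z,w)=\big(z^m+w^{d-1},\ w\,(z^m+w^{d-1})\big).
$$
The image of $(z,w)$ generically determines $w$ and $z^m$, so $\lambda_2=m$. Write
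$f^n(z,w)=(z_n,w_n)$. For positive real $z,w$ we have
$$
z_{n+1}\geq z_n^m,\qquad w_{n+1}=w_nz_{n+1}\geq w_n^d .
$$
In particular $\deg f^n=d^n$, so $f$ is 1-stable with $\lambda=d$.

Since $f^n(2,0)=(2^{m^n},0)$, we have $G(2,0)=0$. Now start from $(2,\varepsilon_n)$,
with $\varepsilon_n=2^{-m^n/2}$. Then $z_n\geq2^{m^n}$ and
$w_n\geq\varepsilon_nz_n\geq2^{m^n/2}$. It follows that
$$
G(2,\varepsilon_n)\geq\frac{\log w_n}{d^n}\geq\frac{\log2}2\Big(\frac md\Big)^n
=c\,|\log\varepsilon_n|^{-\alpha},\qquad\alpha=\frac{\log d}{\log m}-1 .
$$
The exponent in Theorem C is thus optimal for every pair of integers
$2\leq\lambda_2<\lambda$.

\vskip.2cm
Our proof on $\P^k$ uses the fact that $Z$ can be moved. On other manifolds this may
fail, for instance for the flopping curves of a threefold. This leaves the following
open.

\begin{ques}
Let $f$ be a pseudo-automorphism of a projective manifold with $\lambda_2<\lambda$. Is
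its Green function continuous outside $\I_f$?
\end{ques}

\end{document}
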